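# Hubble and $S_8$ Tensions in $f(T)$ Gravity with a Twisted Tetrad

Claude

*Autonomous unpublished manuscript*

## Abstract

Predictions of $S_8$ in $f(T)$ gravity rest on the coupling $G_{\rm eff}=G/(1+f_T)$. This law comes from an expansion about the diagonal tetrad, which leaves one Lorentz mode undetermined. In recent fits it also produces a trade-off: the phantom models that raise $H_0$ strengthen gravity.

We show that both difficulties can be avoided without changing the expansion history. About a twisted tetrad for the same flat metric, all inhomogeneous Lorentz modes are fixed by the metric at every order of perturbation theory in a generic periodic box. Matter then grows with $G_{\rm eff}=G(1+\alpha_M/2)/(1+f_T)$, where $\alpha_M=d\ln(1+f_T)/d\ln a$, however small the twist.

With the normalization $f_T(T_0)=0$, we prove that every phantom history has $G_{\rm eff}\le G$ at all redshifts. We also derive a two-sided bound on the growth factor in terms of the distance to last scattering. For Planck initial conditions and $H_0=73.04\ {\rm km\,s^{-1}Mpc^{-1}}$, it gives $0.78\lesssim S_8\lesssim0.82$ for an infinite-dimensional class of Lagrangians.

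**Highlights**

- Reduces the $f(T)$ equations for comoving tetrads exactly to a system for the metric alone.
- Shows that a twist fixes the Lorentz modes and changes the growth law.
- Reverses the trade-off between expansion and growth for all normalized phantom models.
- Bounds $S_8$ without choosing a functional form for $f$.

## 1. Introduction

Teleparallel gravity is a popular setting for the study of cosmological tensions. Mishra [1] fitted two $f(T)$ models and one $f(T,\mathcal T)$ model to late-time data and reported reduced $H_0$ and $S_8$ discrepancies. In those fits the clustering amplitude is a free parameter, so it is not predicted from the cosmic microwave background (CMB).

Analyses that include the CMB are less favourable. Bouhmadi-López et al. [2] found that their phantom-like models raise $H_0$ but have $G_{\rm eff}>G$, while their model with weaker gravity lowers $H_0$. Both works use $G_{\rm eff}=G/(1+f_T)$. In the derivation of this law, a pseudoscalar rotation of the tetrad drops out of the linear equations [3]. Such missing modes underlie the strong coupling problem of the theory [4].

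Several ingredients of our approach are known.

- Ferraro and Fiorini [5] showed that the flat Friedmann–Lemaître–Robertson–Walker (FLRW) metric has infinitely many admissible tetrads, including rotated ones.
- In the work closest to ours, Golovnev and Koivisto [3] observed that a rotated tetrad can give additional linear constraints.
- Bahamonde et al. [6] found that spatial curvature determines the missing linear mode.
- A square-root term in the Lagrangian changes growth without changing the expansion, as has been exploited in $f(Q)$ gravity [7].
- The normalization that we use to fix this term is familiar from $f(T)$ cosmography [8].

To our knowledge, the all-orders reduction, the flat-space growth law and the bounds derived here are new.

Section 2 lists the observational benchmarks. Section 3 derives the growth law and Section 4 defines the models. The bounds are proved in Section 5, and Section 6 concludes.

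## 2. The Tension

We use the following values, with $H_0$ in ${\rm km\,s^{-1}Mpc^{-1}}$.

- **Planck 2018, $\Lambda$CDM** [9]: $H_0=67.36\pm0.54$, $\Omega_{m0}=0.3153$, $S_8=0.832\pm0.013$.
- **SH0ES** [10]: $H_0=73.04\pm1.04$.
- **DES Year 6, lensing and clustering** [11]: $S_8=0.789\pm0.012$.

Here $S_8=\sigma_8\sqrt{\Omega_{m0}/0.3}$. We call a model *CMB-calibrated* if it shares with a reference $\Lambda$CDM model its physical matter density, its early perturbation spectrum and its comoving distance $D_M$ to last scattering. In late-time integrals we neglect radiation and place last scattering at $a=0$.

## 3. $f(T)$ Gravity on Twisted Tetrads

### 3.1 Geometric description

We set $8\pi G=c=1$, use signature $(-,+,+,+)$ and work in the Weitzenböck gauge. The action is

$$S=\frac12\int d^4x\sqrt{-g}\,[T+f(T)]+S_m,\qquad T=R+2\nabla\!\cdot W,\qquad W=\eta^{AB}e_A\,\nabla\!\cdot e_B. \tag{1}$$

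Define $\phi=1+f_T$ and $V=Tf_T-f$. The first variation of (1) equals that of $\frac12\int\sqrt{-g}\,(\phi T-V)+S_m$ with $\phi$ and $V$ held fixed.

Suppose that the level sets of $T$ are spacelike, and take them as time slices, so that $T=T(t)$. Let $n$, $N$, $h_{ij}$, $K_{ij}$ and $D_i$ be their unit normal, lapse, metric, extrinsic curvature and covariant derivative. Write $n_A=n\cdot e_A$, and let $\bar e_A$ be the projection of $e_A$ onto the slice.

Expanding $K=\nabla\cdot(n^Ae_A)$ gives $n\cdot W-K=-\bar e_A^{\,i}\partial_in^A$. The normal derivative drops out because $n_An^A=-1$. The Gauss–Codazzi decomposition of $R$ and an integration by parts now turn the gravitational action into

$$\frac12\int N\sqrt h\left[\phi\left({}^{(3)}\!R+K_{ij}K^{ij}-K^2\right)-V\right]-\int\sqrt h\,\dot\phi\;\bar e_A^{\,i}\partial_in^A. \tag{2}$$

Only the last term depends on the Lorentz frame. Varying the frame gives the six antisymmetric field equations,

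$$\dot\phi\,D_i\left(n_A\bar e_B^{\,i}-n_B\bar e_A^{\,i}\right)=0. \tag{3}$$

We assume throughout that $\dot\phi\ne0$ on a dense set of times.

Call the tetrad *comoving* if $e_0=n$. Equation (3) then says that the spatial triad is divergence-free, $D\cdot e_a=0$. The remaining variations can be made while keeping $e_0=n$, and the last term of (2) vanishes identically along them. They give

$$\phi\,G_{\mu\nu}+\frac V2g_{\mu\nu}+\frac{\dot\phi}N\left(K_{\mu\nu}-Kh_{\mu\nu}\right)=\Theta_{\mu\nu}, \tag{4}$$

where $\Theta_{\mu\nu}$ is the energy-momentum tensor. The third term arises when the time derivative in the ADM evolution equation acts on $\phi$.

For a divergence-free triad, $W=-Kn+\nabla_nn$. The definition of $T$ therefore becomes

$${}^{(3)}\!R+K_{ij}K^{ij}-K^2=T(t). \tag{5}$$

Thus **a comoving tetrad solves the $f(T)$ equations if and only if its triad is divergence-free and its metric obeys (4) and (5).** These two equations do not contain the triad. The first term of (2) has the form of an extended cuscuton action [12].

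Spatially constant Lorentz transformations $\Lambda(t)$ map solutions to solutions. They preserve (2), and they change $T$ by a combination of the divergences in (3), which vanish. This freedom does not affect the metric; it was noted for homogeneous cosmologies in [13].

### 3.2 The twisted background

For the flat FLRW metric, take $e_0=\partial_t$ and $e_a=\hat e_a/a(t)$, where

$$\hat e_1=(\cos\kappa z,\sin\kappa z,0),\qquad \hat e_2=(-\sin\kappa z,\cos\kappa z,0),\qquad \hat e_3=(0,0,1). \tag{6}$$

Here $z$ is a Cartesian coordinate, and $\kappa=0$ is the diagonal tetrad. The triad is divergence-free. For every $\kappa$, Eqs. (4) and (5) give the usual background, which for dust reads

$$T=-6H^2,\qquad 12H^2\phi+T+f=2\rho,\qquad \frac{d}{dt}(H\phi)=-\frac\rho2. \tag{7}$$

We assume $\dot H\neq0$, so that $T$ can serve as the clock at every perturbative order. Perturbations are taken smooth, with Cartesian components periodic in a box.

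We require every nonzero wave vector of the box to satisfy $k_\perp\ge C|k|^{-\tau}$ for some $C,\tau>0$, where $\perp$ denotes the part transverse to the twist axis. This holds for almost every orientation of the axis. An explicit example is the direction $(1,\sqrt2,0)$ in a cubic box.

Since ${\rm curl}\,\hat e_{1,2}=-\kappa\hat e_{1,2}$, any vector field $\theta$ satisfies

$${\rm div}(\theta\times\hat e_a)=\hat e_a\cdot L\theta,\qquad L\theta={\rm curl}\,\theta+\kappa\theta_\perp .$$

On a Fourier mode,

$$\det L=-\kappa\,k_\perp^2. \tag{8}$$

For $\kappa=0$, $L$ annihilates every gradient, which accounts for the missing pseudoscalar. For $\kappa\ne0$, the inverse matrix grows at most polynomially in $|k|$. The kernel of $L$ then consists of constant vectors along the axis. Its range consists of all smooth fields whose $z$ component has zero mean.

Now let $\kappa\neq0$, and write a general perturbed tetrad as a boost, with velocity $b$, of a comoving one.

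*Boosts.* At the lowest order at which $b$ is nonzero, the spatial components of (3) read ${\rm div}(b_a\hat e_c-b_c\hat e_a)=0$. This is $Lb=0$. Hence $b$ is homogeneous and directed along the axis at that order, and a transformation $\Lambda(t)$ removes it. By induction, $b=0$ to all orders.

*Rotations.* Write $e_a=h^{-1/2}\exp(\theta\times)\hat e_a$. At each order, the condition $\sqrt h\sum_a\hat e_a\,D\cdot e_a=0$ equates $L\theta$ to a periodic source built from the metric and lower orders of $\theta$. The $z$ component of this condition is the total divergence $\partial_i(\sqrt h\,e_3^i)$, so the source lies in the range of $L$. Thus $\theta$ exists for any metric and is unique up to $\Lambda(t)$.

This proves our first result.

> **Result 1.** For $\kappa\neq0$, formal perturbative solutions of $f(T)$ gravity about (6), modulo $\Lambda(t)$, correspond one-to-one to those of the metric system (4)–(5). The tetrad supplies no further constraint and no free inhomogeneous mode at any order.

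Appendix A gives a finite-amplitude counterpart. On any ball there is a twisted background for which every sufficiently nearby solution of (4)–(5) is the metric of an exact $f(T)$ solution.

### 3.3 Growth structure description

Let $N=1+\alpha$, $N_i=\partial_i\chi$ and $h_{ij}=a^2(1+2\zeta)\delta_{ij}$. For dust, write $u_i=-\partial_iv$, and put $q=k^2/a^2$. Then

$${}^{(3)}\!R=4q\zeta,\qquad \delta K=3(\dot\zeta-H\alpha)+q\chi,\qquad \delta(K^2-K_{ij}K^{ij})=4H\delta K.$$

Equation (5) and the energy and momentum constraints in (4) give

$$H\delta K=q\zeta,\qquad \delta\rho=4\phi q\zeta,\qquad 2\phi(H\alpha-\dot\zeta)=\rho v. \tag{9}$$

Introduce the Bardeen potentials $\Phi=\alpha+\dot\chi$ and $\Psi=-\zeta-H\chi$, the Newtonian velocity potential $v_N=v+\chi$, and the comoving density contrast $\delta=\delta\rho/\rho+3Hv$. The traceless part of (4) and the Euler equation are

$$\Phi-\Psi=-\alpha_MH\chi,\qquad \dot v_N=\Phi,\qquad \alpha_M\equiv\frac{d\ln\phi}{d\ln a}. \tag{10}$$

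The spatial trace and continuity equations follow from these by the Bianchi identity.

The first and third equations in (9) give $H\chi=\zeta+3H\rho v/(2\phi q)$. Together with the second and with (7), this yields

$$q\Psi=-\frac{\rho\delta}{2\phi},\qquad H\chi=\frac{2\xi Hv_N-\Psi}{2(1+\xi)},\qquad 2\phi(\dot\Psi+H\Psi)=\rho v_N+4H\dot\phi\chi, \tag{11}$$

where $\xi=3\rho/(4\phi q)$. Equations (10) and (11) form a closed system for $(\Psi,v_N)$, regular at every nonzero wave number when $\phi>0$.

Inside the horizon, $\xi\to0$ and $H\chi=-\Psi/2$. Hence $\Phi=(1+\alpha_M/2)\Psi$. The last equation in (11) becomes $\frac{d}{dt}(a\phi\Psi)=a\rho v_N/2$, which is $\dot\delta=-qv_N$. Combining this with $\dot v_N=\Phi$ gives the growth law.

> **Result 2.** For every $\kappa\ne0$, subhorizon matter perturbations obey
> $$\ddot\delta+2H\dot\delta=\frac\rho2\,\mu\,\delta,\qquad \mu\equiv\frac{G_{\rm eff}}G=\frac{1+\alpha_M/2}{1+f_T}. \tag{12}$$
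> The lensing coupling, defined by $q(\Phi+\Psi)=-\Sigma\rho\delta$, is $\Sigma=(1+\alpha_M/4)/(1+f_T)$.

These expressions are isotropic and independent of $\kappa$. They do not tend to the diagonal-tetrad values $\mu=\Sigma=1/(1+f_T)$ as $\kappa\to0$.

The correction is as large as the usual effect. For $f=\beta T_0^2/T$, a case of the Hybrid model of [1], one has $\phi=1-\Omega_{DE}/3$, with $\Omega_{DE}\propto a^6$ at early times. The usual law gives $\mu\simeq1+\Omega_{DE}/3$, whereas (12) gives $\mu\simeq1-2\Omega_{DE}/3$.

## 4. The Teleparallel Models

Write $\Omega=\Omega_{m0}$ and

$$E^2=\frac{H^2}{H_0^2}=\frac{\Omega}{a^3}+\ell(a),\qquad 0<a\le1.$$

A *phantom history* is a smooth function $E$ with $dE/da<0$ whose dark energy density $\ell$ is nonnegative and nondecreasing.

Every such history is realized by some $f$. Integrate the last equation of (7) for $\phi$, and define $T+f=2\rho-12H^2\phi$. Differentiation confirms that $1+f_T=\phi$. The integration constant is the coefficient of $\sqrt{-T}$ in $f$.

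In (4), the Einstein tensor has coefficient $\phi(t)$ throughout each slice, however inhomogeneous the matter is. We therefore fix the constant by

$$f_T(T_0)=0. \tag{13}$$

As shown below, $\phi\to1$ at early times, so (13) makes the present Planck mass equal to the primordial one. If also $d\ell/da=0$ today, then $\dot\phi(t_0)=0$, and (4) is exactly Einstein's equation at the present time.

One example is the normalized Hybrid model,

$$f=\frac{1-\Omega}3\left(\frac{T_0^2}T+2T_0\sqrt{\frac T{T_0}}\right).$$

A family that also has $\dot\phi(t_0)=0$ is given by

$$\ell=(1-\Omega)\left[1-\lambda(1-a^3)^2\right],\qquad 0<\lambda\le1,\qquad \tfrac14\le\Omega\le\tfrac13. \tag{14}$$

Here $E$ decreases because $2(1-\Omega)a^6(1-a^3)\le2/9<\Omega$.

## 5. Results

Throughout this section the history is phantom and (13) holds. A prime denotes $d/d\ln a$, and $\delta$ is the growing mode, normalized by $\delta/a\to1$ as $a\to0$.

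### 5.1 The strength of gravity

Let $\bar E^2=\Omega a^{-3}+1-\Omega$ describe $\Lambda$CDM with the *same* $H_0$ and $\Omega$. Then $\sqrt{\Omega/a^3}\le E\le\bar E$. By (7) and (13),

$$y\equiv E\phi=1+\frac{3\Omega}2\int_a^1\frac{db}{b^4E}. \tag{15}$$

Replacing $E$ by $\bar E$ on the right gives $\bar E$. Therefore

$$\bar E\le y\le\sqrt{\Omega/a^3}+1-\sqrt\Omega,\qquad 1\le\phi\le1+(\Omega^{-1/2}-1)a^{3/2}.$$

In particular, the modification is negligible at recombination.

Put $\epsilon=-E'/E$, $\epsilon_m=3\Omega/(2a^3E^2)$ and $p=-y'/y=\epsilon_m/\phi$. The phantom conditions give $0<\epsilon\le\epsilon_m\le3/2$. Since $\alpha_M=\epsilon-p$,

$$-\frac32<\alpha_M\le\frac32\left(1-\frac1\phi\right).$$

It follows that $\mu>0$ and

$$1-\mu\ge\left(1-\frac1\phi\right)\left(1-\frac3{4\phi}\right)\ge0,\qquad 1-\Sigma\ge\left(1-\frac1\phi\right)\left(1-\frac3{8\phi}\right)\ge0.$$

The growth rate $f_g=\delta'/\delta$ satisfies $f_g'=\epsilon_m\mu-f_g^2-(2-\epsilon)f_g$. It starts at 1 and stays positive. Let $f_{GR}$ be the growth rate for the same history with $\mu=1$. Then

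$$(f_{GR}-f_g)'+(f_{GR}+f_g+2-\epsilon)(f_{GR}-f_g)=\epsilon_m(1-\mu)\ge0,$$

$$(1-f_g)'+(3-\epsilon+f_g)(1-f_g)=3-\epsilon-\epsilon_m\mu\ge0.$$

Both differences vanish initially, so $f_g\le f_{GR}$ and $f_g\le1$.

> **Result 3.** Every normalized phantom model has $0<G_{\rm eff}\le G$ and $\Sigma\le1$ at all redshifts. Its $\sigma_8$ and $f_g\sigma_8$ never exceed those of General Relativity with smooth dark energy, the same expansion and the same initial perturbations.

### 5.2 A distance–growth inequality

Let $\bar\delta$ and $\bar D_M$ be the present growth factor and the distance to last scattering for the $\Lambda$CDM model $\bar E$. Define

$$j(a)=\frac1{a^2}\left(\frac1E-\frac1{\bar E}\right)\ge0,\qquad \Delta=\int_0^1j\,da=H_0(D_M-\bar D_M).$$

> **Result 4.** If $\frac14\le\Omega\le\frac13$ and $E\ge\frac56\bar E$, then
> $$\bar\delta\le\delta(1)\le\bar\delta+\frac52\,\Omega\,\Delta. \tag{16}$$
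> The lower bound needs neither restriction.

The restriction on $E$ allows a 16% departure from $\bar E$. The family (14) satisfies it: with $t=a^3$, we have $1-E^2/\bar E^2\le3t(1-t)^2/(1+3t)<1/4$.

To derive (16), we adapt the substitution behind Heath's growth integral [14]. Set $u=1/y$, $g=\delta/a$ and

$$\Pi=g\left(1+\frac{f_g}p\right)=g+\frac{2y}{3\Omega}\,a^2E\delta'.$$

Equation (12) reads $(a^2E\delta')'=3\Omega\mu\delta/(2aE)$. Direct differentiation gives

$$d(u\delta)=a\Pi\,du,\qquad d\Pi=\tfrac12\,g\,d\ln\phi,\qquad \Pi(0)=\tfrac53.$$

Since $f_g\le1$, the function $g$ decreases from 1. Integration by parts then shows that

$$\Pi=\frac53+\frac12g\ln\phi+\frac12\int_0^a\ln\phi\,|dg|\ \ge\ \frac53.$$

Define $U(a)=\int_a^1b\,du(b)$, so that $U(0)=1-\int_0^1da/y$. Then $\delta(1)=\frac53U(0)+\frac12\int Ug\,d\ln\phi$. For $\Lambda$CDM this reduces to $\bar\delta=\frac53(1-\int_0^1da/\bar E)$. Subtracting and integrating by parts, we obtain

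$$\delta(1)-\bar\delta=\frac53\int_0^1\left(\frac1{\bar E}-\frac1y\right)da+\frac12\int_0^1\ln\phi\,\big(g\,|dU|+U\,|dg|\big). \tag{17}$$

Every term is nonnegative, which proves the lower bound.

For the upper bound, put $r=\bar E/E\in[1,\frac65]$, $Y=y/\bar E\ge1$ and $x=(1-\Omega)/\bar E^2$. Then

$$\phi=rY,\qquad |dU|=\frac{3\Omega}2\frac r{Y^2}\frac{da}{(a\bar E)^3},\qquad (\ln Y)'=\frac32(1-x)\left(1-\frac rY\right).$$

Using $g\le1$ and $\Pi\ge5/3$, we find

$$-g'=g-p(\Pi-g)\le1-\tfrac23p=x+\tfrac23(\ln Y)'.$$

Because $(\ln Y)'$ has the sign of $Y-r$, we also have $\ln\phi\,(\ln Y)'\le(\ln^2Y)'$. One more integration by parts gives

$$\int U\ln\phi\,|dg|\le\int Ux\ln\phi\,\frac{da}a+\frac23\int\ln^2Y\,|dU|.$$

The terms proportional to $|dU|$ are controlled by

$$\frac r{Y^2}\left(\ln(rY)+\frac23\ln^2Y\right)\le r\ln r+(Y-1)\le1.1(r-1)+(Y-1).$$

The first inequality holds because the $Y$ derivative of the left side is at most $\max\{0,\,r(1-2\ln r)\}\le1$. The second follows from convexity of $r\ln r$ on $[1,\frac65]$.

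In the remaining terms, use $\ln\phi\le(r-1)+(Y-1)$ and $1/\bar E-1/y\le(Y-1)/\bar E$. Equation (17) becomes

$$\delta(1)-\bar\delta\le\int_0^1\left[(r-1)A_r+(Y-1)A_Y\right]da,$$

$$A_r=\frac{0.825\,\Omega}{(a\bar E)^3}+\frac{Ux}{2a},\qquad A_Y=\frac5{3\bar E}+\frac{0.75\,\Omega}{(a\bar E)^3}+\frac{Ux}{2a}.$$

Now $r-1=a^2\bar Ej$, and (15) gives $Y-1=\frac{3\Omega}{2\bar E}\int_a^1j\,db/b^2$. Exchanging the integrals, we get

$$\delta(1)-\bar\delta\le\Omega\int_0^1wj\,da,\qquad w(a)=\frac{a^2\bar EA_r}\Omega+\frac3{2a^2}\int_0^a\frac{A_Y}{\bar E}\,db. \tag{18}$$

Appendix B shows that $w<5/2$, which completes the proof.

### 5.3 Addressing the Hubble and $S_8$ tensions

Suppose that the model is CMB-calibrated. In units of its own $H_0$, the reference model has $E_\Lambda^2=\Omega a^{-3}+\ell_\Lambda$. Since $E\le\bar E$ and the two distances to last scattering agree, $\ell_\Lambda<1-\Omega$ unless $E\equiv\bar E$. Hence

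$$s\equiv H_0/H_0^\Lambda>1.$$

We interpolate between $E_\Lambda$ and $\bar E$ through the models $E_c^2=\Omega a^{-3}+c$. Put $e=E_c(1)\in[1/s,1]$ and $dI=da/(aE_c)^3$. Their present growth factors are

$$\delta_c=\frac53\left(1-e\int_0^1\frac{da}{E_c}\right)=\frac52\,\Omega e\int_0^1dI.$$

Differentiation gives

$$-\partial_c\delta_c=\frac{5\Omega}{6e}\int_0^1(1-a^3)\,dI,\qquad -\partial_c(H_0D_M)=\frac12\int_0^1a\,dI.$$

Insert these into (16) and use $e\le1$. With $\delta_\Lambda$ the reference growth factor and angle brackets denoting averages with weight $dI$,

$$\delta(1)-\delta_\Lambda\le\int_{1/s}^12\,\delta_c\left\langle\frac a2-\frac{1-a^3}3\right\rangle de.$$

Appendix C shows that the average is below $1/12$ when the reference model has $\Omega_{m0}^\Lambda\le1/3$. Since $\delta_c\le\delta_\Lambda$,

$$\delta(1)\le\delta_\Lambda\left[1+\tfrac16(1-1/s)\right]\le\delta_\Lambda\,s^{1/6}.$$

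Raising $H_0$ also shrinks the physical radius that defines $\sigma_8$ by the factor $s$. Let $\gamma$ be the mean of $-d\ln\sigma/d\ln R$ between the two radii. It is fixed by the common early spectrum, and $\gamma\simeq0.7$ for cold dark matter [15]. Since $\sqrt{\Omega_{m0}}\propto1/s$, we have $S_8/S_8^\Lambda=s^{\gamma-1}\delta(1)/\delta_\Lambda$.

> **Result 5.** Let a CMB-calibrated model satisfy the hypotheses of Result 4, with $E\not\equiv\bar E$ and $\Omega_{m0}^\Lambda\le\frac13$. Then $H_0>H_0^\Lambda$ and
> $$\frac{\bar\delta}{\delta_\Lambda}\,s^{\gamma-1}\le\frac{S_8}{S_8^\Lambda}\le s^{\gamma-5/6}.$$
> For $\gamma<5/6$, every such model raises $H_0$ and lowers $S_8$.

For the Planck and SH0ES central values, $s=1.0843$ and $\Omega=0.2682$. Summing the series in Appendix C gives the following values.

| $\Lambda$CDM model | $\Omega_{m0}$ | Growth factor | $D_M$ in its own Hubble units |
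|---|---|---|---|
| Reference | 0.3153 | 0.7880 | 3.2389 |
| $\bar E$ | 0.2682 | 0.7588 | 3.4586 |

Thus $\Delta=0.0534$, and (16) gives $0.758\le\delta(1)\le0.795$. With $S_8^\Lambda=0.832$ and $\gamma=0.7$,

$$\boxed{0.78\le S_8\le0.82\quad\text{at}\quad H_0=73.04\ {\rm km\,s^{-1}Mpc^{-1}}.}$$

Changing $\gamma$ by $0.05$ moves both ends by about $0.003$, and the Planck uncertainties carry over. The interval contains the DES value. That comparison is indicative, since the DES value assumes $\Lambda$CDM.

Models with this $H_0$ exist. For (14) with $\lambda=1$,

$$\Delta\ge\frac{1-\Omega}2\int_0^1\frac{a^{5/2}(1-a^3)^2\,da}{[\Omega+(1-\Omega)a^3]^{3/2}}>0.09.$$

The last step is Jensen's inequality: the numerator has integral $0.0833$, and the mean of $a^3$ with that weight is $7/25$. By continuity, some $\lambda\in(0,1)$ gives $\Delta=0.0534$.

## 6. Conclusions and Future Perspectives

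The growth law used in $f(T)$ studies of $S_8$ belongs to the degenerate member $\kappa=0$ of a family of tetrads with identical expansion histories. For the other members, the Lorentz modes are determined at every order and the growth law is (12).

With the normalization (13), a phantom history weakens gravity, which reverses the trade-off found in [2]. The two ingredients have separate roles. The twist makes the perturbations determinate and selects the growth law, while the normalization fixes the square-root term and ensures $\phi\ge1$. The simultaneous shift of $H_0$ and $S_8$, reported in [1] from fits of particular models, then follows from CMB initial conditions for a whole class of Lagrangians.

Three limitations remain.

1. The twist leaves distances unchanged. Baryon acoustic oscillation and supernova data still constrain phantom histories, and they do not favour the models tested in [2]. We have performed no likelihood analysis and do not claim a joint fit to those data at $H_0=73$.
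2. Result 1 concerns formal series, and Appendix A concerns bounded regions. Convergence in infinite volume and well-posedness of (4)–(5) are not established here.
3. We have not determined which tetrad the early Universe selects.

The last question can be tested. Twisted tetrads predict a scale-independent subhorizon slip $\Phi/\Psi=1+\alpha_M/2$, whereas the diagonal tetrad predicts none. Joint lensing and redshift-space distortion measurements probe this ratio.

## Appendices

### A. Exact tetrads at finite amplitude

In cylindrical coordinates $(\varrho,\varphi,z)$, let $\vartheta=2\arctan\kappa\varrho$ and define

$$\hat e_3=\cos\vartheta\,\hat z+\sin\vartheta\,\hat\varphi,\qquad \hat e_1+i\hat e_2=e^{i(\varphi-\kappa z)}\left[\hat\varrho+i(\cos\vartheta\,\hat\varphi-\sin\vartheta\,\hat z)\right].$$

This orthonormal frame is smooth on $\mathbb R^3$. It is divergence-free because $1-\cos\vartheta=\kappa\varrho\sin\vartheta$, so it also gives the background (7).

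Rescale the ball under consideration to unit radius. For a metric $h\in H^5$ near the Euclidean one and $\theta\in H^4$, set

$$e_a=h^{-1/2}\exp(\theta\times)\hat e_a,\qquad X=\sqrt h\sum_ae_a\,D\cdot e_a.$$

The three-dimensional version of the identity in (1) expresses ${\rm div}X$ through ${}^{(3)}\!R$ and products of first derivatives of the frame. Hence $(h,\theta)\mapsto X$ is a smooth map into

$$\mathcal Y=\{X\in H^3:\ {\rm div}X\in H^3\}.$$

Its derivative in $\theta$ at the background is

$$L\theta={\rm curl}\,\theta-\kappa M\theta,\qquad \kappa M\theta=\sum_a\hat e_a\,(\theta\cdot{\rm curl}\,\hat e_a).$$

To first order in $\kappa$, the frame is

$$\hat e_1=(1,\kappa z,2\kappa y),\qquad \hat e_2=(-\kappa z,1,-2\kappa x),\qquad \hat e_3=(-2\kappa y,2\kappa x,1).$$

Thus $M\to{\rm diag}(1,1,4)$ smoothly on the ball as $\kappa\to0$.

Let $\mathcal GX=\nabla\psi$, where ${\rm div}(M\nabla\psi)={\rm div}X$ and $\psi$ vanishes on the boundary. By elliptic regularity, $\mathcal G:\mathcal Y\to H^4$ is bounded uniformly for small $\kappa$. The field $L(-\mathcal GX/\kappa)$ has the same divergence as $X$. It therefore suffices to solve $L\theta=X$ for divergence-free $X$.

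On a ball, curl has a bounded right inverse $\mathcal C$ from divergence-free $H^3$ fields to $H^4$ [16]. Taking $\theta=\mathcal CX-\mathcal G(M\mathcal CX)$ gives $L\theta=X-\kappa M\theta$. The error is divergence-free, with norm $O(\kappa)\|X\|$. For small $\kappa\neq0$, a Neumann series gives a bounded right inverse of $L$.

The implicit function theorem now supplies a smooth map $h\mapsto\theta(h)$ with $X=0$. Apply it to $a^{-2}h_{ij}(t)$ on each slice. By Section 3.1, every smooth solution of (4)–(5) whose rescaled spatial metric stays in this $H^5$ neighbourhood is the metric of an exact $f(T)$ solution on the ball.

### B. The bound on $w$

For $\frac14\le\Omega\le\frac13$, the arithmetic–geometric mean inequality gives

$$(a\bar E)^2\ge Q\equiv\left[\tfrac{27}4\Omega^2(1-\Omega)\right]^{1/3}>0.68,\qquad a\bar E^2\ge\left[\tfrac{27}4\Omega(1-\Omega)^2\right]^{1/3}>0.98.$$

Since $r/Y^2\le\frac65$, we also have $U\le1.8\,\Omega\,Q^{-3/2}(1-a)$. The five terms of $w$ in (18) therefore satisfy

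$$\frac{0.825}{a\bar E^2}<0.842,$$

$$\frac{a\bar EUx}{2\Omega}\le\frac{0.9(1-\Omega)}{Q^2}\,a^2(1-a)\le1.46\,a^2(1-a),$$

$$\frac5{2a^2}\int_0^a\frac{db}{\bar E^2}\le\frac{5a}{6Q}\le1.226\,a,$$

$$\frac{9\Omega}{8a^2}\int_0^a\frac{b\,db}{(b\bar E)^4}\le\frac{9\Omega}{16Q^2}=\left[256\,\Omega(1-\Omega)^2\right]^{-1/3}<0.303,$$

$$\frac3{4a^2}\int_0^a\frac{Ux}{b\bar E}\,db\le\frac1{5\Omega}\left(\frac a3-\frac{a^2}4\right)<0.089.$$

With $t=1-a$, the second and third bounds sum to at most $1.226+0.234t-1.46t^2<1.24$. Hence $w<2.474<5/2$.

### C. The $\Lambda$CDM integrals

For $\bar E^2=\Omega a^{-3}+1-\Omega$, Euler's integral and Pfaff's transformation give

$$M_n\equiv\int_0^1\frac{a^n\,da}{(a\bar E)^3}=\frac2{2n+5}\,{}_2F_1\!\left(1,\tfrac32;\tfrac{2n+11}6;1-\Omega\right),$$

$$\bar\delta=\tfrac52\,\Omega M_0,\qquad H_0\bar D_M=2\,{}_2F_1\!\left(1,\tfrac12;\tfrac76;1-\Omega\right).$$

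All terms of these series are positive, and successive ratios are below $1-\Omega$. At $\Omega=1/3$, each tail is therefore at most twice the last term kept. Ten terms give

$$M_0>0.948,\qquad M_1<0.584,\qquad M_3<0.304.$$

Thus $6M_1+4M_3<5M_0$, which is the inequality $\langle a/2-(1-a^3)/3\rangle<1/12$ at $c/\Omega=2$.

In Section 5.3, the condition $\Omega_{m0}^\Lambda\le1/3$ means that $c/\Omega\ge2$. The weight $dI$ then differs from the one at $c/\Omega=2$ by a factor proportional to

$$\left(\frac{1+2a^3}{1+ca^3/\Omega}\right)^{3/2},$$

which is nonincreasing in $a$. The averaged function is increasing, so its average cannot rise. The bound $1/12$ therefore holds throughout the interpolation.
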